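\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Bld}{\mathcal{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Tr}{tr}
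\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Optimal decay of matrix coefficients\\ on $p$-adic covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tilde G$ be an $n$-fold Brylinski--Deligne covering of a simply connected semisimple group $G$ over a $p$-adic field. For $p$ large, we bound the matrix coefficients of all genuine unitary representations of $\tilde G$ by one explicit spherical function. In depth zero the same rate of decay holds whenever $p\nmid n$. If $G$ is split, this rate is attained by the theta representations. As an application, we determine the optimal integrability exponent of the genuine unitary dual for split $G$ and large $p$. For the basic covering of a simply laced group it equals $2n/(n-1)$, whatever the rank, and the tensor product of any two genuine unitary representations is tempered.
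\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How slowly can a matrix coefficient of a non-trivial irreducible unitary representation decay? For simple groups over local fields this problem goes back to Cowling \cite{Co} and Howe \cite{Ho}. The answer controls rates of mixing and gives bounds towards the Ramanujan conjecture by purely local means. It is usually expressed by the least $t$ such that all these coefficients lie in $L^{t+\varepsilon}$. For linear groups, this exponent has been found in many cases by Li \cite{Li95}, Li--Zhu \cite{LZ}, Oh \cite{Oh} and Loke--Savin \cite{LS}. It grows with the rank: for $\mathrm{SL}(r)$ with $r\ge3$ it equals $2(r-1)$.

This article treats the same problem for genuine representations of $p$-adic covering groups. The twofold covering of $\mathrm{Sp}(2r)$ is part of Howe's theory, and its exponent $4r$ also grows with the rank. We shall see that this is not typical.

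Let $F$ be a finite extension of $\Q_p$ with ramification index $e$ and residue field $k$ of cardinality $q$. Assume that $F$ contains the group $\mu_n$ of all $n$-th roots of unity. Let $G$ be a simply connected semisimple $F$-group, with absolute root system $\Phi$. Let $Q$ be an integer-valued quadratic form on the coroot lattice, invariant under the Weyl and Galois groups. Brylinski and Deligne \cite{BD} attach to it a central extension
\[ 1\to\mu_n\to\tilde G\to G(F)\to1 . \]
A representation of $\tilde G$ is \emph{genuine} if $\mu_n$ acts through a fixed faithful character. Put
\[ n_\alpha:=\frac{n}{\gcd(n,Q(\alpha^\vee))},\qquad
\rho:=\frac12\sum_{\alpha>0}\alpha,\qquad
\rho_n:=\frac12\sum_{\alpha>0}\frac{\alpha}{n_\alpha}. \]
The positive roots are chosen compatibly with a minimal parabolic $F$-subgroup, and $\rho,\rho_n$ are restricted to a maximal split torus. Fix a special vertex $o$ of the building, with stabilizer $K$. For $g\in\tilde G$, let $H(g)$ be the dominant vector giving the position of $go$ relative to $o$. Thus $\mes(KgK)\asymp q^{2\rho(H(g))}$.

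When $G$ is split, the role of the trivial representation is played by the \emph{theta representations}, introduced for $\mathrm{GL}(r)$ by Kazhdan--Patterson \cite{KP}. They are unitary, and their coefficients have size $q^{-(\rho-\rho_n)(H(g))}$. The problem therefore takes the following form.
\begin{center}\begin{minipage}{0.8\textwidth}
Do the coefficients of every genuine unitary representation decay at least as fast as those of a theta representation?
\end{minipage}\end{center}

Suppose that $G$ is split and $p\nmid n$. For representations with vectors fixed by an Iwahori subgroup or by its pro-$p$ radical, a positive answer can be read off from the presentations of Hecke algebras due to Savin \cite{Sa} and Gao--Gurevich--Karasiewicz \cite{GGK}. There are related results on pseudospherical representations of real groups in \cite{ABPTV}. We know of no such result for the whole unitary dual of a general covering. The difficulty is that complementary series may be built from arbitrary genuine supercuspidal representations of Levi subgroups.

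We answer the question under the following hypothesis, called (P).
\begin{itemize}
\item[(P1)] $p\ge e\dim G+3$.
\item[(P2)] For each point $x$ of the building, the exponential series converges on the Moy--Prasad lattice $\fg_{x,0+}$ and maps it bijectively onto $G_{x,0+}$.
\end{itemize}
Both conditions hold once $p$ is large in terms of $e$ and $\dim G$; cf.\ \cite[\S3.4]{Ki}. In particular, they hold at almost all places of a group over a number field. Note that (P1) implies $p\nmid n$, since $\mu_p\subset F$ forces $e\ge p-1$.

\begin{Thm}[= Theorem \ref{thm:decay}]\label{Thm:A}
Let $\pi$ be an irreducible genuine unitary representation of $\tilde G$. Assume either \textup{(P)}, or that $p\nmid n$ and $\pi$ has depth zero. For all smooth vectors $v,w$ there is a constant $C$ such that
\[ |(\pi(g)v\mid w)|\le C\,q^{-(\rho-\rho_n)(H(g))},\qquad g\in\tilde G . \]
\end{Thm}

The group $G$ need not be quasi-split or unramified. The constant can be made explicit. Let $\varphi_n$ be the zonal spherical function of the linear group $G(F)$ with parameter $\rho_n$.

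\begin{Thm}[= Theorem \ref{thm:uniform}]
Assume \textup{(P)}. For every genuine unitary representation $\pi$ of $\tilde G$, irreducible or not, and all smooth unit vectors $v,w$,
\[ |(\pi(g)v\mid w)|\le\dim\langle\tilde Kv\rangle\,\dim\langle\tilde Kw\rangle\,\varphi_n(g). \]
\end{Thm}

Let $t(\tilde G)$ be the infimum of those $t$ for which the smooth coefficients of all genuine unitary representations lie in $L^t(\tilde G)$.

\begin{Thm}[= Theorem \ref{thm:exponent} and Corollary \ref{cor:tensor}]
Assume \textup{(P)}. Let $G$ be absolutely almost simple and isotropic, with $n_\alpha>1$ for some $\alpha$. Then
\[ t(\tilde G)\le\max_{H\ne0\ \mathrm{dominant}}\ \frac{2\rho(H)}{(\rho-\rho_n)(H)}, \]
with equality if $G$ is split. If $n_\alpha>1$ for all $\alpha$, the tensor product of two genuine unitary representations is always tempered.
\end{Thm}

For example, let $G$ be split and simply laced, with $Q(\alpha^\vee)=1$ and $n\ge2$. Then
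\[ t(\tilde G)=\frac{2n}{n-1}. \]
So the exponent drops from $2(r-1)$ to $4$ on passing from $\mathrm{SL}(r)$ to its twofold covering. It tends to the tempered value $2$ as $n$ grows.

Here is an outline of the proof of Theorem \ref{Thm:A}. We first find a twisted Levi subgroup $L$ and a family of characters of pro-$p$ subgroups, indexed by the points $x$ of the building of $L$, one of which occurs in $\pi$. Let $P_x$ be the corresponding projectors. The problem reduces to bounding $\|P_yP_x\|$, and we factor this product along the segment from $x$ to $y$. Two kinds of walls are crossed.
\begin{description}
\item[Roots outside $L$.] Each wall exchanges two Lagrangians in a finite Heisenberg group. It contributes $q^{-1/2}$.
\item[Roots of $L$.] Each wall gives a coroot of a finite reductive group. By Lusztig's theory it contributes $q^{-1/2}$, unless a certain semisimple parameter kills that coroot. On the covering, the coroots of consecutive parallel walls form an arithmetic progression. Hence at most one wall in $n_\alpha$ is exceptional.
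\end{description}

We add three comments on scope and on the origin of the methods.
\begin{enumerate}
\item The problem is left open for representations of positive depth when $p$ is small, and for coverings with $p\mid n$. We do not claim optimality for non-split $G$.
\item The pro-$p$ characters are those underlying the constructions of Yu \cite{Yu} and Kim--Yu \cite{KY}. For linear groups, their occurrence in every representation is due to Kim \cite{Ki}, Kim--Yu and Fintzen \cite{Fi}. We give a proof for coverings, modelled on the descent arguments of Kim--Murnaghan \cite{KM} and Fintzen. Moving a type across walls is a technique from \cite{KY,AFMO}. The quadratic signs in \S\ref{sec:signs} are of the kind studied by Fintzen--Kaletha--Spice \cite{FKS}.
\item On a covering, translations permute the depth zero characters of a torus. This fact is basic to \cite{Sa,GGK} and to Karasiewicz's recent note \cite{Ka} on genericity. Lemma \ref{lem:progression} is a version of it that allows ramified groups, which arise as twisted Levi subgroups even when $G$ is split.
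\end{enumerate}

\subsection*{Structure of this article}
The estimate for finite reductive groups is proved in \S\ref{sec:finite}. In \S\ref{sec:residual} we compute the coroots attached to parallel walls. The pro-$p$ characters are constructed in \S\ref{sec:prop}, and the product of projectors is estimated in \S\ref{sec:walls}. The three theorems are deduced in \S\ref{sec:applications}.

\subsection*{Conventions}
\paragraph*{Local fields}
Write $\fo\supset\fp=(\varpi)$ for the ring of integers of $F$ and its maximal ideal. Normalize $\val$ by $\val(\varpi)=1$. Let $\breve F$ be the maximal unramified extension, with residue field $\bar k$. Fix an additive character $\psi$ of $F$ that is trivial on $\fp$ but not on $\fo$. For odd $q$, let $\sgn$ be the quadratic character of $k^\times$.

\paragraph*{Groups and buildings}
A twisted Levi subgroup is the centralizer of an $F$-torus. We write $\Bld(L)$ for the enlarged building of $L$ over $F$. Gothic letters denote the $F$-points of Lie algebras, and subscripts $x,r$ refer to Moy--Prasad filtrations. For $x,y\in\Bld(G)$ put
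\[ \ell(x,y):=\frac14\sum_{\alpha\in\Phi}\Bigl(1-\frac1{n_\alpha}\Bigr)|\alpha(y-x)|, \]
computed in any apartment containing both points. This comes from a Weyl-invariant seminorm, so it is a $G(F)$-invariant pseudo-metric. We have $\ell(o,go)=(\rho-\rho_n)(H(g))$.

\paragraph*{Covering groups}
We always assume $p\nmid n$. The Hilbert symbol then factors through the tame symbol. We may therefore regard genuine representations as representations of the \emph{tame extension} of $G(F)$ by $k^\times$, in which $k^\times$ acts by a character $\chi$ of order $n$. This extension splits uniquely over each pro-$p$ subgroup. These splittings are compatible with inclusions and with conjugation, and we suppress them from the notation. Preimages in $\tilde G$ are marked by a tilde.

\paragraph*{Representations}
The smooth vectors of an irreducible unitary representation of $\tilde G$ form an irreducible admissible representation. See \cite{Li12,BJ} for the basic theory on coverings. Depth zero means that some $G_{x,0+}$ has a nonzero fixed vector.

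\section{Finite reductive groups}\label{sec:finite}

\subsection{Semisimple parameters}
Let $\sM$ be a connected reductive $k$-group with a maximal torus $\sS$. By Deligne--Lusztig \cite[\S\S5--6]{DL}, an irreducible representation $\tau$ of $\sM(k)$ determines a geometric semisimple class in the dual group. After the usual choices of roots of unity, this class is a Weyl orbit of homomorphisms
\[ \vartheta:X_*(\sS)\to\Q/\Z . \]
We call $\vartheta$ a \emph{parameter} of $\tau$. We use the following standard properties; see \cite[Chapters 2--3]{GM}.
\begin{itemize}
\item Parameters are compatible with Harish-Chandra induction and with regular embeddings.
\item If a central $k$-cocharacter $c$ acts on $\tau$ by a character of $k^\times$ of order $n$, then $\vartheta(c)$ has order $n$.
\item If $q$ is odd and $\nu:\sM\to\Gm$ is a $k$-character, then $\tau\otimes(\sgn\circ\nu)$ has parameter $\vartheta+\nu/2$.
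\item The coroots killed by $\vartheta$ are the roots of the connected centralizer of the corresponding semisimple element.
\end{itemize}

We also need Lusztig's Jordan decomposition \cite[Theorems 4.23 and 8.6]{Lu}; see also \cite[\S4.7]{GM}. Let $\sG$ have connected center, and let $\sM$ be a Levi factor of a parabolic $k$-subgroup. Let $\tau$ be cuspidal, in the series of $s\in\sM^*(k)$. Then $\tau$ corresponds to a cuspidal unipotent representation $\tau_u$ of $Z_{\sM^*}(s)(k)$. The constituents of the Harish-Chandra induction of $\tau$ to $\sG$ correspond to those of the induction of $\tau_u$ to $Z_{\sG^*}(s)$. This bijection preserves multiplicities and ratios of degrees. Moreover $Z_{\sM^*}(s)$ and $\sM^*$ have the same maximal split central torus.

\subsection{Averaging over opposite unipotent radicals}
For a unipotent $k$-subgroup $\sU$, let $P_\sU$ be the operator of averaging over $\sU(k)$.

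\begin{proposition}\label{prop:finite}
Let $\sM\sU^+$ and $\sM\sU^-$ be opposite parabolic $k$-subgroups of a connected reductive group $\sG$. Let $\tau$ be an irreducible representation of $\sM(k)$ with parameter $\vartheta$. Let $b$ be the number of roots $\beta$ of $\sU^+$ with $\vartheta(\beta^\vee)\neq0$. For every unitary representation $W$ of $\sG(k)$ and every $\tau$-isotypic $w\in W^{\sU^-(k)}$,
\[ \|P_{\sU^+}w\|\le q^{-b/2}\|w\| . \]
\end{proposition}
\begin{proof}
By inducing $W$ along a regular embedding, we may assume that $\sG$ has connected center.

We first reduce to the case where $\tau$ is cuspidal and $\sM$ is maximal. Choose a parabolic subgroup $\sM_0\sN$ of $\sM$ and a cuspidal constituent $\tau_0$ of $\tau^{\sN(k)}$. The map $P_{\sU^+}$ is $\sM(k)$-equivariant. Hence its norm on the $\tau$-isotypic part is attained on $\sN(k)$-fixed vectors of type $\tau_0$, where it equals $P_{\sN\sU^+}$. Take a minimal gallery of parabolic subgroups with Levi factor $\sM_0$, whose radicals are
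\[ \sN\sU^-=\sN_0,\ \sN_1,\ \dots,\ \sN_h=\sN\sU^+ . \]
Since $\sN_i=(\sN_i\cap\sN_h)(\sN_i\cap\sN_{i-1})$, we have $P_{\sN_h}P_{\sN_0}=P_{\sN_h}\cdots P_{\sN_1}P_{\sN_0}$. Each step takes place in a Levi subgroup in which $\sM_0$ is maximal. The roots involved in the steps partition those of $\sU^+$. This gives the reduction.

Now let $\tau$ be cuspidal and $\sM$ maximal. We recall the rank one calculation of Howlett--Lehrer \cite{HL}. Put $u:=|\sU^\pm(k)|$. The representation $I$ induced from $\tau$ is multiplicity free, with one or two constituents $I_i$, of degrees $d_i$. We may take $W=I_i$. Then $\tau$ occurs once in $I_i^{\sU^-(k)}$; let $\lambda_i$ be the norm of $P_{\sU^+}$ there.

Let $P_\tau$ be the central idempotent of $\tau$. The coefficient of the identity in $P_\tau P_{\sU^-}P_{\sU^+}$ is $(\dim\tau)^2/(|\sM(k)|u^2)$. Taking the trace in the regular representation gives
\begin{equation}\label{eq:trace}
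\sum_i d_i\lambda_i^2=u^{-1}\dim I .
\end{equation}
If $I$ is irreducible, then $\lambda_1^2=u^{-1}\le q^{-b}$.

Otherwise some $\dot w\in\sG(k)$ normalizes $\sM$, exchanges $\sU^\pm$ and fixes the class of $\tau$. Fix a unitary operator $A$ on $\tau$ realizing this isomorphism. On the copy of $\tau$ in $I_i^{\sU^-(k)}$, the operator $P_{\sU^-}\dot w=\dot wP_{\sU^+}$ equals $\xi_iA$, with $|\xi_i|=\lambda_i$. For $m\in\sM(k)$, the element $mP_\tau P_{\sU^-}\dot wP_{\sU^-}$ is supported away from the identity. Its regular trace is therefore zero. Choosing $m$ with $\Tr(\tau(m)A)\ne0$, we get $d_1\xi_1+d_2\xi_2=0$. Together with \eqref{eq:trace} this yields
\begin{equation}\label{eq:ratio}
\lambda_1^2=\frac{d_2}{d_1u},\qquad\lambda_2^2=\frac{d_1}{d_2u}.
\end{equation}
As $\lambda_i\le1$, both ratios of degrees are at most $u$.

Apply this last inequality to $\tau_u$ and $Z_{\sM^*}(s)\subset Z_{\sG^*}(s)$. This is again a maximal Levi subgroup, and the ratios of degrees are unchanged. The unipotent radical now has $uq^{-b}$ points. Hence $(d_1/d_2)^{\pm1}\le uq^{-b}$, and \eqref{eq:ratio} gives $\lambda_i^2\le q^{-b}$.
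\end{proof}

\section{The covering over parahoric subgroups}\label{sec:residual}

\subsection{Residual extensions}
Let $D$ be the derived group of a twisted Levi subgroup of $G$. It is simply connected, and it inherits the Brylinski--Deligne extension, with the restriction of $Q$ as its quadratic form. Let $B(y,y'):=Q(y+y')-Q(y)-Q(y')$. Let $S$ be a maximal $\breve F$-split torus of $D$. For a point $z$ of the building of $D$ over $\breve F$, let $\sD_z$ be the reductive quotient of the parahoric group scheme.

We use the following facts from \cite[\S3 and Construction 12.11]{BD}; see also \cite{We}.
\begin{itemize}
\item[(R1)] There is a central extension of connected reductive groups
\[ 1\to\Gm\xrightarrow{\ c\ }\tilde\sD_z\to\sD_z\to1 . \]
Over the parahoric subgroup of $D(\breve F)$ at $z$, the tame extension is the pull-back of $\tilde\sD_z(\bar k)$. If $z\in\Bld(D)$, then $\tilde\sD_z$ is defined over $k$, and the same holds for $D(F)$ and $\tilde\sD_z(k)$.
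\item[(R2)] The construction is functorial in the integral model. In particular it commutes with conjugation by $D(\breve F)$. If $z$ is in the closure of the facet of $u$, then $\tilde\sD_u$ is the Levi quotient of the parabolic subgroup of $\tilde\sD_z$ defined by $u$. For $z$ in the apartment of $S$, the maximal torus $\tilde\sS\subset\tilde\sD_z$ lying over the reduction of $S$ does not depend on $z$.
\item[(R3)] Put $\tilde Y:=X_*(\tilde\sS)$, an extension of $X_*(S)$ by $\Z c$. For $y\in X_*(S)$, conjugation by $y(\varpi)$ sends a lift $\tilde y'\in\tilde Y$ of $y'$ to $\tilde y'\pm B(y,y')c$. The sign depends only on conventions.
\end{itemize}

\subsection{Coroots along parallel walls}\label{sec:parallel}
Let $a$ be a root of $S$ in $D$ such that $2a$ is not a root. Let $\alpha$ be an absolute root restricting to $a$, and let $m$ be the number of such roots. The group $D$ is quasi-split over $\breve F$, so there are two possibilities for the rank one subgroup attached to $a$; see \cite{Ti}. In both, $[E:\breve F]=m$.
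\begin{description}
\item[Type I.] The subgroup is $\Res_{E/\breve F}\mathrm{SL}(2)$. The values of $a$ on consecutive walls parallel to $\ker a$ differ by $1/m$.
\item[Type II.] The subgroup is $\Res_{E/\breve F}\mathrm{SU}(3)$. There are $2m$ further absolute roots restricting to $a/2$, of the same length as $\alpha$. The values of $a$ on consecutive walls differ by $1/(2m)$.
\end{description}
In both cases $a^\vee$ is a sum of $m$ orthogonal conjugates of $\alpha^\vee$, so $Q(a^\vee)=mQ(\alpha^\vee)$. An open segment with vector $H$, where $a(H)>0$, crosses at least
\begin{equation}\label{eq:number}
\sum_{\beta|_S\in\R_{>0}a}\beta(H)-1
\end{equation}
of these walls. Here $\beta$ runs over absolute roots of $D$, and each $\beta$ in the sum has $n_\beta=n_\alpha$.

Number the walls consecutively as $\mathcal H_j$, $j\in\Z$. For $z\in\mathcal H_j$, the group $\tilde\sD_z$ has exactly one root in $\R_{>0}a$, namely $a$ or $a/2$. Write its coroot as $\tilde y_j$ or $2\tilde y_j$ respectively. Then $\tilde y_j\in\frac12\tilde Y$ lifts $a^\vee$. By (R2) it depends only on $j$.

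\begin{lemma}\label{lem:progression}
With a sign independent of $j$, we have
\[ \tilde y_j=\tilde y_0\pm jQ(\alpha^\vee)c\quad\text{in type I},\qquad
2\tilde y_j=2\tilde y_0\pm jQ(\alpha^\vee)c\quad\text{in type II}. \]
\end{lemma}
\begin{proof}
The reflection in $\mathcal H_j$ has a representative in the parahoric subgroup of a point of that wall. It therefore acts on $\tilde Y$ by $\tilde y\mapsto\tilde y-\langle a,\tilde y\rangle\tilde y_j$. It carries $\mathcal H_{j-1}$ to $\mathcal H_{j+1}$ and $a$ to $-a$. By (R2),
\[ \tilde y_{j-1}-2\tilde y_j=-\tilde y_{j+1}. \]
So $(\tilde y_j)$ is an arithmetic progression.

The element $a^\vee(\varpi)$ shifts the walls by $2m$ steps in type I and by $4m$ steps in type II. By (R3) it adds $\pm2Q(a^\vee)c=\pm2mQ(\alpha^\vee)c$ to $\tilde y_j$. This determines the common difference.
\end{proof}

\begin{corollary}\label{cor:sparse}
Let $\vartheta:\tilde Y\to\Q/\Z$ be a homomorphism with $\vartheta(c)$ of order $n$. Let $\nu_j\in X^*(S)$ be given for $N$ consecutive integers $j$. In type I, assume that the parity of $\langle\nu_j,a^\vee\rangle$ is independent of $j$. Then $\vartheta+\nu_j/2$ kills the coroot attached to $\mathcal H_j$ for at most $N/n_\alpha+1$ of these $j$.
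\end{corollary}
\begin{proof}
The element $\eta:=\pm Q(\alpha^\vee)\vartheta(c)$ has order $n_\alpha$. In type I the condition reads
\[ \vartheta(\tilde y_0)+\tfrac12\langle\nu_j,a^\vee\rangle+j\eta=0 . \]
In type II it implies that $\vartheta+\nu_j/2$ kills $2\tilde y_j$, that is, $\vartheta(2\tilde y_0)+j\eta=0$. In either case $j$ is confined to one residue class modulo $n_\alpha$.
\end{proof}

\section{Characters of pro-$p$ subgroups}\label{sec:prop}

Throughout this section we assume (P), and $\pi$ is an irreducible genuine unitary representation.

\subsection{Lattices and the exponential map}
By (P1), all $F$-tori of $G$ are tamely ramified, and $p$ does not divide the order of the Weyl group. The following consequences are standard; see \cite[Proposition 4.1]{AR}, \cite[\S2]{Fi} and \cite[\S2]{Yu}.
\begin{itemize}
\item There is an invariant symmetric bilinear form $\kappa$ on $\fg$ with $\fg_{x,r+}^\perp=\fg_{x,-r}$. Here $\Lambda^\perp:=\{X:\kappa(X,\Lambda)\subset\fp\}$.
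\item Let $L$ be a twisted Levi subgroup, with derived group $D$, and let $\fz$ be the center of $\fl$. Then $\Bld(L)$ has a canonical image in $\Bld(G)$. For $x$ in this image, $\fl\cap\fg_{x,r}=\fl_{x,r}=\fz_r\oplus\fd_{x,r}$.
\item For closed subsystems $\Phi'\subset\Phi$, the group $\Z\Phi/\Z\Phi'$ has no $p$-torsion. Cartan matrices of Levi subgroups are invertible over $\Z_p$.
\end{itemize}

Lattices are always open compact $\fo$-submodules of $\fg$. Put $d:=\dim G$. Let $\mathfrak h\subset\fg_{x,0+}$ be a Lie $\fo$-subalgebra, and let $\Lambda$ be a lattice stable under $\ad\mathfrak h$. Engel's theorem, applied to $\Lambda/\fp\Lambda$, gives
\begin{equation}\label{eq:engel}
(\ad\mathfrak h)^{de}\Lambda\subset p\Lambda .
\end{equation}
By (P1), every Lie lattice $\mathfrak h\subset\fg_{x,0+}$ is thus \emph{potent}: it satisfies $(\ad\mathfrak h)^{p-2}\mathfrak h\subset p\mathfrak h$. So $\exp\mathfrak h$ is a potent saturable pro-$p$ group, and $\exp$ preserves Haar measures. Kirillov's formula holds for such groups \cite{GS}, \cite[Theorem 5.9]{AKOV}. It says that the irreducible characters of $\exp\mathfrak h$ are the functions
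\begin{equation}\label{eq:kirillov}
\exp Z\mapsto|\mathcal O|^{-1/2}\sum_{X\in\mathcal O}\psi(\kappa(X,Z)),
\end{equation}
where $\mathcal O$ runs over the orbits of $\exp\mathfrak h$ in $\fg/\mathfrak h^\perp$.

\begin{definition}
A \emph{datum} is a pair $(L,\Gamma)$, where $L$ is a twisted Levi subgroup and $\Gamma\in\fz$ satisfies
\[ s_\alpha:=-\val\alpha(\Gamma)>0\qquad\text{for all }\alpha\in\Phi\smallsetminus\Phi_L . \]
Let $s_{\min}$ be the least $s_\alpha$, or $\infty$ if $L=G$.
\end{definition}

A datum gives an $L$-stable orthogonal decomposition $\fg=\fl\oplus\bigoplus_{s>0}\fg^s$, where $\fg^s$ collects the root spaces with $s_\alpha=s$. For $x\in\Bld(L)$ it is compatible with the filtrations, and $\ad\Gamma$ maps $\fg^s_{x,r}$ bijectively onto $\fg^s_{x,r-s}$. Moreover
\begin{equation}\label{eq:brackets}
[\fg^s,\fg^{s'}]\subset\fg^s\quad(s>s'),\qquad[\fg^s,\fg^s]\subset\fl\oplus\bigoplus_{s'\le s}\fg^{s'} .
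\end{equation}
Define
\[ \fj_x:=\fl_{x,0+}\oplus\bigoplus_s\fg^s_{x,s/2},\qquad
\fk_x:=\fl_{x,0+}\oplus\bigoplus_s\fg^s_{x,(s/2)+}. \]
From \eqref{eq:brackets} we get $[\fj_x,\fj_x]\subset\fk_x$. We also have $\kappa(\Gamma,[\fj_x,\fk_x])=\kappa([\Gamma,\fj_x],\fk_x)\subset\fp$. Put
\[ J_x:=\exp\fj_x,\qquad K_x:=\exp\fk_x,\qquad\theta(\exp Z):=\psi(\kappa(\Gamma,Z)). \]
The form $\kappa(\Gamma,[\cdot,\cdot])\bmod\fp$ makes $\sV_x:=\fj_x/\fk_x$ a symplectic space over $k$.

\begin{lemma}\label{lem:law}
For $Z,Z'\in\fj_x$ we have $\log(\exp Z\exp Z')\in Z+Z'+\frac12[Z,Z']+[\fj_x,\fk_x]$. In particular, $\theta$ is a character of $K_x$, and $J_x$ normalizes $(K_x,\theta)$.
\end{lemma}
\begin{proof}
The term of degree $i\ge3$ in the Campbell--Hausdorff series lies in $p^{-h}[\fj_x,(\ad\fj_x)^{i-3}\fk_x]$, where $h=\lfloor(i-1)/(p-1)\rfloor$. By (P1) we have $i-3\ge hde$. Now apply \eqref{eq:engel}.
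\end{proof}

Let $V_x$ be the subspace of $\pi$ on which $K_x$ acts by $\theta$. Let $P_x$ be the orthogonal projector onto $V_x$.

\begin{lemma}\label{lem:hensel}
Let $(L,\Gamma)$ be a datum, $x\in\Bld(L)$ and $0\le t<s_{\min}$. Every element of
\[ \Gamma+\fl_{x,-t}+\sum_s\fg^s_{x,-s/2} \]
is $J_x$-conjugate to an element of $\Gamma+\fl_{x,-t}$.
\end{lemma}
\begin{proof}
We may assume $L\ne G$. Put $\delta:=\min(s_{\min}-t,\,s_{\min}/2)$. Consider $X=\Gamma+Y+R$, with $Y\in\fl_{x,-t}$ and $R\in\bigoplus_s\fg^s_{x,-s/2+h}$ for some $h\ge0$. Choose $Z\in\bigoplus_s\fg^s_{x,s/2+h}$ with $[Z,\Gamma]=-R$. Then
\[ \Ad(\exp Z)X=\Gamma+Y+\sum_{i\ge0}\frac{(\ad Z)^i}{(i+1)!}[Z,Y+R]-\sum_{i\ge0}\frac{(\ad Z)^i}{(i+2)!}[Z,R]. \]
By \eqref{eq:brackets}, the lattice
\[ \Lambda:=\fl_{x,h}\oplus\bigoplus_s\fg^s_{x,-s/2+h+\delta} \]
contains $[Z,Y]$ and $[Z,R]$, and it is stable under $\ad Z$. By (P1), the exponent of $p$ in $(i+2)!$ is at most $\lfloor i/de\rfloor$. So \eqref{eq:engel} shows that both sums lie in $\Lambda$. We have thus replaced $h$ by $h+\delta$. Iterate from $h=0$; the conjugating elements converge in $J_x$.
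\end{proof}

\subsection{Existence}
For a lattice $\Lambda$ contained in some $\fg_{x,0+}$, and for $X\in\fg$, put
\[ \mu(\Lambda,X):=\mes(\Lambda)^{-1}\Tr\int_\Lambda\psi(-\kappa(X,Z))\,\pi(\exp Z)\,dZ . \]
The operator has finite rank, by admissibility. For $\Lambda'\subset\Lambda$, Fourier inversion gives
\[ \mu(\Lambda',X)=\sum_{X'\in(X+\Lambda'^\perp)/\Lambda^\perp}\mu(\Lambda,X'). \]
By \eqref{eq:kirillov}, the function $\mu(\fg_{x,0+},\cdot)$ is non-negative and not identically zero. Let $\Sigma_x\subset\fg$ be its support. The following properties are now immediate.
\begin{itemize}
\item[(S1)] $\Sigma_x$ is a non-empty union of cosets of $\fg_{x,0}$, and $\Sigma_{gx}=\Ad(g)\Sigma_x$ for $g\in G(F)$.
\item[(S2)] If $\fg_{x,0+}\subset\fg_{z,0+}$, for instance if $z$ is close to $x$, then $\Sigma_x=\Sigma_z+\fg_{x,0}$.
\item[(S3)] If $(L,\Gamma)$ is a datum, $x\in\Bld(L)$ and $\Gamma\in\Sigma_x$, then $\dim V_x=\mu(\fk_x,\Gamma)>0$.
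\end{itemize}

\begin{proposition}\label{prop:existence}
There are a datum $(L,\Gamma)$ and a point $x\in\Bld(L)$ with $V_x\ne0$.
\end{proposition}
\begin{proof}
Consider tuples $(L,\Gamma,x,r,Y)$ such that $(L,\Gamma)$ is a datum and
\[ x\in\Bld(L),\qquad0\le r<s_{\min},\qquad Y\in\fd_{x,-r},\qquad\Gamma+Y\in\Sigma_x . \]
Such tuples exist with $L=G$. By (S1) and (S3), it is enough to find one with $r=0$.

\emph{Step 1: a minimal tuple.} Choose a tuple $(L,\Gamma_0,x_0,r_0,Y_0)$ with $\dim L$ minimal. Consider all tuples with this $L$, with $r\le r_0$ and with $\Gamma\in\Gamma_0+\fz_{-r_0}$. They all have the same numbers $s_\alpha$.

Among them $r$ attains its infimum. Indeed, $L(F)$ acts cocompactly on $\Bld(L)$, so a minimizing sequence $(\Gamma_i,x_i,r_i,Y_i)$ may be assumed to converge to some $(\Gamma,x,r,Y)$. For large $i$ we have $\fd_{x_i,-r_i}\subset\fd_{x,-r}$, and $\Sigma_{x_i}\subset\Sigma_x$ by (S2). Both $\fd_{x,-r}$ and $\Sigma_x$ are closed, so the limit is again a tuple. Suppose that this minimal $r$ is positive.

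\emph{Step 2: the leading part of $Y$.} As $\Sigma_x$ is open, we may assume that $Y$ is regular semisimple in $\fd$. Let $T$ be its centralizer in $L$. Every root $\alpha$ of $T$ in $G$ satisfies $\val\alpha(Y)\ge-r$. The set
\[ \Phi':=\{\alpha\in\Phi_L:\val\alpha(Y)>-r\} \]
is Galois stable. It equals $\Phi_L\cap\Q\Phi'$, by the absence of $p$-torsion. It is therefore the root system of a twisted Levi subgroup $L'$ with $T\subset L'\subset L$.

Write $Y=\Gamma'+Y'$ with $\Gamma'\in\fz'$ and $Y'\in\mathfrak t\cap\fd'$. Inverting the Cartan matrix of $L'$ shows that $Y'\in\mathfrak t_{(-r)+}$. Hence $\Gamma'\in\fz'_{-r}$, and $(L',\Gamma+\Gamma')$ is a datum all of whose $s_\alpha$ are at least $r$. If $L'=L$, then $\Gamma'=0$.

\emph{Step 3: $x$ lies in $\Bld(L')$.} This is as in \cite[\S2.3]{KM}. By tame descent, we may extend scalars so that $T$ is split and $r$ lies in the value group. Take a parabolic subgroup $L'N$ of $L$, and write $x=ux'$ with $u\in N$ and $x'$ in the building of $L'$. From $\Ad(u^{-1})Y\in\fl_{x',-r}$ we get
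\[ Y\in\fl'_{x',-r},\qquad\Ad(u^{-1})Y-Y\in\mathfrak n_{x',-r}. \]
All eigenvalues of $\ad Y$ on $\mathfrak n$ have valuation $-r$. So $\ad Y$ maps $\mathfrak n_{x',0}$ onto $\mathfrak n_{x',-r}$. Solving for $u$ along the descending central series of $N$ gives $u\in N_{x',0}$. Thus $x=x'$.

\emph{Step 4: moving the point.} By Step 3 we have $Y'\in\fd'_{x,-r}$. For $y\in\Bld(T)$ we have $Y'\in\fd'_{y,(-r)+}$. By convexity, $Y'\in\fd'_{z,(-r)+}$ for $z=(1-\epsilon)x+\epsilon y$ and every $0<\epsilon\le1$. Take $\epsilon$ so small that
\[ \fg_{x,0+}\subset\fg_{z,0+},\qquad\fg_{x,0}\subset\fg_{z,-r/2}. \]
Then choose $t\in[r/2,r)$ with $Y'\in\fd'_{z,-t}$.

By (S2), the set $\Sigma_z$ meets $\Gamma+\Gamma'+Y'+\fg_{z,-r/2}$. Apply Lemma \ref{lem:hensel} to the datum $(L',\Gamma+\Gamma')$. It shows that $\Sigma_z$ contains an element $\Gamma+\Gamma'+Z+Y''$ with $Z\in\fz'_{-t}$ and $Y''\in\fd'_{z,-t}$. So $(L',\Gamma+\Gamma'+Z,z,t,Y'')$ is a tuple. If $L'\ne L$, this contradicts the minimality of $\dim L$. If $L'=L$, it contradicts the minimality of $r$.
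\end{proof}

\subsection{Intertwining}
\begin{proposition}\label{prop:support}
Let $(L,\Gamma)$ be a datum, $x\in\Bld(L)$ and $g\in\tilde G$. If $P_x\pi(g)P_x\ne0$, there is $y\in\Bld(L)$ with
\[ \ell(x,y)=\ell(x,gx),\qquad\|P_x\pi(g)P_x\|=\|P_xP_y\| . \]
\end{proposition}
\begin{proof}
The character $\theta$ and its conjugate by $g$ agree on $K_x\cap gK_xg^{-1}$. Hence
\[ \Gamma-\Ad(g)\Gamma\in\fk_x^\perp+\Ad(g)\fk_x^\perp . \]
In other words, $\Gamma+\fk_x^\perp$ meets its image under $\Ad(g)$. Since $\fk_x^\perp=\fl_{x,0}\oplus\bigoplus_s\fg^s_{x,-s/2}$, Lemma \ref{lem:hensel} applies with $t=0$. It provides $g_0\in J_xgJ_x$ and $Y,Y'\in\fl_{x,0}$ such that
\[ \Ad(g_0)(\Gamma+Y)=\Gamma+Y' . \]
The eigenvalues of $\ad(\Gamma+Y)$ are integral on $\fl$ and have valuation $-s$ on $\fg^s$. The same is true for $Y'$. So $\Ad(g_0)$ preserves $\fl$ and each $\fg^s$. Comparing central components gives $\Ad(g_0)\Gamma-\Gamma\in\fz_0$.

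Thus $y:=g_0x$ lies in $\Bld(L)$, and $g_0$ conjugates $(K_x,\theta)$ to $(K_y,\theta)$. It follows that $P_x\pi(g_0)P_x=P_xP_y\pi(g_0)$. Finally, $J_x$ fixes $x$ and commutes with $P_x$.
\end{proof}

\section{Crossing the walls}\label{sec:walls}

Let $\pi$ be irreducible, genuine and unitary. We work in one of two settings.
\begin{itemize}
\item Hypothesis (P) holds, and $(L,\Gamma)$ is a datum.
\item Only $p\nmid n$ is assumed. We put $L=G$, $J_x=K_x=G_{x,0+}$, $\theta=1$ and $\sV_x=0$. All Weil representations and signs below are then trivial, and so is Proposition \ref{prop:support}.
\end{itemize}
Let $D$ be the derived group of $L$. Fix distinct points $x,y\in\Bld(L)$ in the apartment of a maximal split torus $A\subset L$, and put $H:=y-x$. Choose a maximal $\breve F$-split torus $S_L\supset A$ of $L$ defined over $F$. We apply \S\ref{sec:residual} to $D$ and $S:=(S_L\cap D)^\circ$, projecting points to the building of $D$.

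\subsection{Passing through one point}
\begin{lemma}\label{lem:factor}
For $z\in[x,y]$ we have $P_yP_x=P_yP_zP_x$.
\end{lemma}
\begin{proof}
It suffices to show that $K_z=(K_z\cap K_y)(K_z\cap K_x)$. In the second setting this is the Iwahori decomposition. In the first, decomposing into $A$-weight spaces gives $\fk_z=(\fk_z\cap\fk_y)+(\fk_z\cap\fk_x)$. Since $\exp$ preserves measures, the product of the two subgroups has the same measure as $K_z$. It is open and closed, so it equals $K_z$.
\end{proof}

Let $z\in[x,y]$. Lift vectors of $\sV_z$ to $\bigoplus_s\fg^s_{z,s/2}$ and exponentiate. By Lemma \ref{lem:law}, this defines an action of the Heisenberg group of $\sV_z$ on $V_z$, with central character $\psi$. The group $D_{z,0+}$ acts trivially on $V_z$, because $\kappa(\Gamma,\fd)=0$. By (R1), the group $\tilde\sD_z(k)$ therefore acts on $V_z$, compatibly with its symplectic action on $\sV_z$.

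Let $\omega_z$ be the Heisenberg--Weil representation attached to $\sV_z$; see \cite{Ge}. The Stone--von Neumann theorem gives
\[ V_z=\omega_z\otimes W_z , \]
where $W_z$ is a unitary representation of $\tilde\sD_z(k)$. The subgroup $c(k^\times)$ acts on $W_z$ by $\chi$.

Split the weights according to their sign on $H$. This gives a decomposition $\sV_z=\sV_z^-\oplus\sV_z^0\oplus\sV_z^+$, and opposite parabolic subgroups $\tilde\sM_z\sU_z^\pm$ of $\tilde\sD_z$. Let $\nu_z$ be the determinant of the action of $\tilde\sM_z$ on $\sV_z^+$.

Suppose that $z$ is an interior point, and let $u_\pm:=z\pm\epsilon H$ with $\epsilon>0$ small. Then $\sV_{u_\pm}=\sV_z^0$. By (R2) we have isomorphisms
\begin{equation}\label{eq:levi}
\tilde\sD_{u_-}\simeq\tilde\sM_z\simeq\tilde\sD_{u_+}
\end{equation}
which are the identity on $\tilde\sS$. In particular $\omega_{u_-}$ and $\omega_{u_+}$ are the same representation, say $\omega^0$.

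\begin{lemma}\label{lem:crossing}
As representations of $\tilde\sM_z(k)$,
\[ W_{u_\pm}=W_z^{\sU_z^\pm(k)}\otimes(\sgn\circ\nu_z). \]
Under these identifications, the restriction of $P_{u_+}$ to $V_{u_-}$ is
\[ q^{-\frac12\dim\sV_z^+}\cdot\mathrm{id}_{\omega^0}\otimes P_{\sU_z^+} . \]
\end{lemma}
\begin{proof}
Comparing the groups $K_{u_\pm}$ and $K_z$, we see that $V_{u_\pm}$ is the subspace of $V_z$ fixed by $\sV_z^\pm$ and by $\sU_z^\pm(k)$.

Use the mixed model $\omega_z=\omega^0\otimes\mathbb C[\sV_z^+]$. In this model, $\tilde\sM_z(k)$ acts on the second factor by the permutation action twisted by $\sgn\circ\nu_z$. The $\sV_z^\pm$-fixed subspace is $\omega^0\otimes f_\pm$, where $f_+$ is the constant function of norm one and $f_-$ is the Dirac function at $0$. The group $\sU_z^\pm(k)$ acts trivially on $\omega^0\otimes f_\pm$, because it acts unipotently on $\sV_z^\pm$ and trivially on $(\sV_z^\pm)^\perp/\sV_z^\pm$. Hence
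\[ V_{u_\pm}=\omega^0\otimes f_\pm\otimes W_z^{\sU_z^\pm(k)} . \]
Both assertions follow, since $(f_-\mid f_+)=|\sV_z^+|^{-1/2}$.
\end{proof}

\subsection{The quadratic signs}\label{sec:signs}
For even $n_\alpha$, a sign varying from wall to wall could double the number of exceptional walls. The next lemma rules this out.

\begin{lemma}\label{lem:parity}
Let $a$ be a root of type I with $a(H)>0$. The parity of $\langle\nu_z,a^\vee\rangle$ is the same at all points $z\in[x,y]$ lying on a wall of $D$ parallel to $\ker a$.
\end{lemma}
\begin{proof}
Let $z$ be in the apartment of $S_L$, and define $\sV_z\otimes\bar k$ using the filtrations over $\breve F$. For $\lambda\in X^*(S_L)$, let $m_z(\lambda)$ be the multiplicity of $\lambda$ in this space. It depends only on $z$ modulo $\ker\lambda$. The symplectic form shows that $m_z(\lambda)=m_z(-\lambda)$. Consider
\[ \sigma(z):=\sum_{\{\pm\lambda\}}m_z(\lambda)\langle\lambda,a^\vee\rangle\pmod2 . \]
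The pairs with $\lambda(H)\ne0$ contribute $\langle\nu_z,a^\vee\rangle$. The contribution of the other pairs is constant on $[x,y]$. So it is enough to prove the assertion for $\sigma(z)$.

Choose the representatives $\lambda$ with $\langle\lambda,a^\vee\rangle>0$, and let $z$ lie on a wall parallel to $\ker a$. The reflection $s_a$ is realized by an element of $D(\breve F)$ fixing $z$. Therefore the involution $\lambda\mapsto-s_a\lambda$ preserves both $m_z(\lambda)$ and $\langle\lambda,a^\vee\rangle$. Only its fixed points contribute modulo $2$, and these are proportional to $a$. Thus $\sigma(z)$ depends only on the wall containing $z$.

Let $T:=Z_L(S_L)$, and let $T_{\mathrm{ad}}$ be its image in the adjoint group of $G$. The group $T_{\mathrm{ad}}(\breve F)$ fixes $\Gamma$. It acts on the apartment by translations that preserve every function $z\mapsto m_z(\lambda)$. It remains to see that it is transitive on our walls.

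The Galois conjugates of $\alpha$ over $\breve F$ form part of a base of $\Phi_L$, and hence of a base of $\Phi$. So
\[ \alpha:T_{\mathrm{ad}}\to\Res_{E/\breve F}\Gm \]
is surjective, and its kernel is a torus. Tori over $\breve F$ have trivial $H^1$. Hence some $t\in T_{\mathrm{ad}}(\breve F)$ has $\val\alpha(t)=1/m$. This element moves each wall to an adjacent one.
\end{proof}

\subsection{The main estimate}
\begin{proposition}\label{prop:main}
There is a constant $C$, independent of $x,y\in\Bld(L)$, such that
\[ \|P_yP_x\|\le Cq^{-\ell(x,y)} . \]
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_h$ be, in order, the interior points of $[x,y]$ at which $\sV_z^+\ne0$ or $\sU_z^+\ne1$. Choose points $u_0,\dots,u_h$ in the complementary open intervals. The groups $K_u$, $J_u$ and $\tilde\sD_u$ are constant on each interval. By Lemma \ref{lem:factor},
\[ \|P_yP_x\|\le\|P_{u_h}\cdots P_{u_1}P_{u_0}\| . \]

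Identify all the groups $\tilde\sD_{u_i}$ by \eqref{eq:levi}. By Lemma \ref{lem:crossing}, the product is the identity on the Weil factor tensored with an equivariant map $W_{u_0}\to W_{u_h}$. We may therefore restrict it to the isotypic part of one irreducible representation $\tau$. Let $\vartheta:\tilde Y\to\Q/\Z$ be a parameter of $\tau$. Then $\vartheta(c)$ has order $n$.

At $z=z_i$, the corresponding vectors of $W_z$ have type $\tau\otimes(\sgn\circ\nu_z)$, with parameter $\vartheta+\nu_z/2$. Let $b_i$ be the number of roots of $\sU_z^+$ whose coroot is not killed by this parameter. Proposition \ref{prop:finite} and Lemma \ref{lem:crossing} bound the norm by $q^{-(M_1+M_2)/2}$, where
\[ M_1:=\sum_i\dim\sV_{z_i}^+,\qquad M_2:=\sum_ib_i . \]

Consider a weight space of weight $\lambda$ in $\fg^s$. When $\lambda(z)$ increases by $1$, the jumps of its filtration add up to its dimension. Hence
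\[ M_1\ge\sum_{\alpha\notin\Phi_L,\ \alpha(H)>0}\alpha(H)-|\Phi| . \]

The roots of the groups $\sU_{z_i}^+$ correspond bijectively to the walls of $D$ over $\breve F$ crossed by the open segment. Suppose that $N$ of these walls are parallel to $\ker a$. By Lemma \ref{lem:parity} and Corollary \ref{cor:sparse}, at least $(1-1/n_\alpha)N-1$ of them count towards $M_2$. Summing over $a$ and using \eqref{eq:number}, we obtain
\[ M_2\ge\sum_{\alpha\in\Phi_L,\ \alpha(H)>0}\Bigl(1-\frac1{n_\alpha}\Bigr)\alpha(H)-|\Phi| . \]
Thus $(M_1+M_2)/2\ge\ell(x,y)-|\Phi|$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Decay of matrix coefficients}
\begin{theorem}\label{thm:decay}
Let $\pi$ be irreducible, genuine and unitary. Assume either \textup{(P)}, or that $p\nmid n$ and $\pi$ has depth zero. Then every smooth coefficient of $\pi$ is $O\bigl(q^{-(\rho-\rho_n)(H(g))}\bigr)$.
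\end{theorem}
\begin{proof}
By Proposition \ref{prop:existence}, or by the definition of depth zero, we are in a setting of \S\ref{sec:walls} with $V_x\ne0$ for some $x$. Let $v_0\in V_x$ be a unit vector. Propositions \ref{prop:support} and \ref{prop:main} give
\[ |(\pi(g)v_0\mid v_0)|\le Cq^{-\ell(x,gx)} . \]
Every smooth vector is a finite linear combination of translates of $v_0$. For fixed $g_1,g_2$, the difference $\ell(x,g_1gg_2x)-\ell(o,go)$ is bounded in $g$, by the triangle inequality. The theorem follows.
\end{proof}

The passage to a uniform bound uses the spectral radius argument of Cowling--Haagerup--Howe \cite{CHH}. We need three properties of $\varphi_n$.
\begin{itemize}
\item The map $f\mapsto\int f\varphi_n$ is multiplicative on compactly supported bi-$K$-invariant functions.
\item We have $\varphi_n(g^{-1})=\varphi_n(g)$, because $-\rho_n$ is Weyl conjugate to $\rho_n$.
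\item We have $\varphi_n(g)\gg q^{-(\rho-\rho_n)(H(g))}$. Indeed, $\varphi_n(g)$ is an average of $|KgK/K|\asymp q^{2\rho(H(g))}$ positive terms, one of which is $q^{(\rho+\rho_n)(H(g))}$.
\end{itemize}

\begin{theorem}\label{thm:uniform}
Assume \textup{(P)}. Let $\pi$ be a genuine unitary representation, and let $v,w$ be smooth unit vectors. Then
\[ |(\pi(g)v\mid w)|\le\dim\langle\tilde Kv\rangle\,\dim\langle\tilde Kw\rangle\,\varphi_n(g),\qquad g\in\tilde G . \]
\end{theorem}
\begin{proof}
Normalize $\mes(\tilde K)=1$. Let $f\in C_c^\infty(\tilde G)$ satisfy $|f|\le f_0$, where $f_0$ is compactly supported and bi-$\tilde K$-invariant. We claim that
\begin{equation}\label{eq:norm}
\|\pi(f)\|\le\int_{\tilde G}f_0\varphi_n .
\end{equation}
It suffices to treat irreducible $\pi$. For a smooth vector $u$, Theorem \ref{thm:decay} and the three properties above give
\[ \bigl(\pi(f^**f)^iu\bigm|u\bigr)\le C_u\Bigl(\int f_0\varphi_n\Bigr)^{2i},\qquad i\ge1 . \]
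So the spectral measure of $u$ for the operator $\pi(f^**f)$ is supported in $[0,(\int f_0\varphi_n)^2]$. Smooth vectors are dense, which proves \eqref{eq:norm}.

The annihilator of $v$ in the group algebra of a suitable finite quotient of $\tilde K$ is a left ideal. Its orthogonal complement is generated by a self-adjoint idempotent $f_v$, which satisfies
\[ \pi(f_v)v=v,\qquad|f_v|\le f_v(1)=\dim\langle\tilde Kv\rangle . \]
Define $f_w$ in the same way, and put $f:=f_w*\delta_g*f_v$. Then $(\pi(g)v\mid w)=(\pi(f)v\mid w)$. Now apply \eqref{eq:norm} with
\[ f_0=f_v(1)f_w(1)\mes(\tilde Kg\tilde K)^{-1}\mathbf 1_{\tilde Kg\tilde K}. \qedhere \]
\end{proof}

\subsection{The case of theta representations}
The next statement is the construction of Kazhdan--Patterson \cite{KP}, carried out with Gao's constant term formula \cite{Ga}. We recall the argument because optimality depends on it.

\begin{proposition}\label{prop:theta}
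Let $G$ be split, with split maximal torus $T$. There are an irreducible genuine unitary representation $\Theta$ and smooth vectors $v,w$ such that
\[ |(\Theta(\lambda(\varpi))v\mid w)|=q^{-(\rho-\rho_n)(\lambda)} \]
for all $\lambda\in nX_*(T)$ in a translate of the dominant cone.
\end{proposition}
\begin{proof}
Choose a number field $\mathbf F\supset\mu_n$ having $F$ as a completion. Let $\mathbb A$ be its ring of adeles, and consider the adelic covering defined by $Q$. For a simple root $\alpha$, let $\tilde h_\alpha(t)$ be Steinberg's lift of $\alpha^\vee(t)$.

The map $(t_\alpha)\mapsto\prod_\alpha\tilde h_\alpha(t_\alpha^{n_\alpha})$, with $t_\alpha\in\mathbb A^\times$, is a homomorphism into the center of $\tilde T(\mathbb A)$. Its image and $T(\mathbf F)$ generate a closed subgroup. This subgroup meets $\mu_n$ trivially, because the simple coroots form a basis of $X_*(T)$ and $\tilde h_\alpha$ agrees with the rational splitting on $\mathbf F^\times$. Hence there is a genuine unitary automorphic character of the center of $\tilde T(\mathbb A)$ that is trivial on that image.

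Form the corresponding Borel Eisenstein series, with spectral parameter $\nu$. By \cite{Ga}, the term of its constant term indexed by a Weyl element $w$ is a product of two things:
\begin{itemize}
\item finitely many local intertwining operators, holomorphic and nonzero in the positive chamber;
\item ratios of partial Hecke $L$-functions of unitary characters, evaluated at $\langle\nu,n_\alpha\alpha^\vee\rangle$ and $\langle\nu,n_\alpha\alpha^\vee\rangle+1$, for the roots $\alpha>0$ with $w\alpha<0$.
\end{itemize}
For simple $\alpha$ these are zeta functions, and $\langle\rho_n,n_\alpha\alpha^\vee\rangle=1$. For the other positive roots, $\langle\rho_n,n_\alpha\alpha^\vee\rangle\ge2$.

So only the longest element contributes to the iterated residue at $\nu=\rho_n$. The residue is nonzero, and its only cuspidal exponent is $-\rho_n$. By Langlands' criterion \cite[I.4.11]{MW} it is square-integrable. Its component $\Theta$ at $F$ is thus unitary, and it embeds into a principal series with real exponent $-\rho_n$. The formula now follows from Casselman's description of matrix coefficients in terms of Jacquet modules, which holds for coverings by \cite{BJ}.
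\end{proof}

\subsection{Integrability and tensor products}
\begin{theorem}\label{thm:exponent}
Assume \textup{(P)}. Let $G$ be absolutely almost simple and isotropic, with $n_\alpha>1$ for some $\alpha$. Put
\[ t_n:=\max_{H\ne0\ \mathrm{dominant}}\ \frac{2\rho(H)}{(\rho-\rho_n)(H)} . \]
Then $t(\tilde G)\le t_n$, with equality if $G$ is split.
\end{theorem}
\begin{proof}
The roots with $n_\alpha>1$ form a non-empty Weyl-stable set, so they span the root space. Hence $t_n$ is finite. By Theorem \ref{thm:uniform} and the standard bound
\[ \varphi_n(g)\ll(1+\|H(g)\|)^{O(1)}q^{-(\rho-\rho_n)(H(g))}, \]
the integral of the $t$-th power of a smooth coefficient is dominated by
\[ \sum_H(1+\|H\|)^{O(1)}q^{2\rho(H)-t(\rho-\rho_n)(H)} . \]
Here $H$ runs over the dominant elements of a lattice. The sum converges for $t>t_n$.

Now let $G$ be split. The coefficient in Proposition \ref{prop:theta} is bi-invariant under some open compact subgroup $K'$, and $\mes(K'\lambda(\varpi)K')\asymp q^{2\rho(\lambda)}$. The maximum defining $t_n$ is attained on an edge of the dominant cone. Summing over $\lambda$ in a translate of that edge shows that this coefficient is not in $L^t$ for any $t\le t_n$.
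\end{proof}

If all the $n_\alpha$ are equal to $n$, then $\rho_n=\rho/n$ and $t_n=2n/(n-1)$. For the twofold covering of $\mathrm{Sp}(2r)$, we have $n_\alpha=2$ on the long roots and $n_\alpha=1$ on the short ones. Then $\rho-\rho_n=(\frac12,\dots,\frac12)$, and we recover the exponent $4r$ of the Weil representation.

\begin{corollary}\label{cor:tensor}
Under the hypotheses of Theorem \ref{thm:exponent}, suppose that $n_\alpha>1$ for all $\alpha$. Then $\pi_1\otimes\pi_2$ is tempered for all genuine unitary representations $\pi_1,\pi_2$.
\end{corollary}
\begin{proof}
We have $\rho_n\le\rho/2$ on the dominant cone, so $t_n\le4$. By the Cauchy--Schwarz inequality, $\pi_1\otimes\pi_2$ has a dense space of vectors whose coefficients lie in $L^{2+\varepsilon}$ for every $\varepsilon>0$. By \cite[Theorem 1]{CHH}, it is weakly contained in the regular representation of $\tilde G$.
\end{proof}

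\begin{thebibliography}{ABPTV}
\bibitem[ABPTV]{ABPTV} J.~Adams, D.~Barbasch, A.~Paul, P.~Trapa and D.~Vogan, \emph{Unitary Shimura correspondences for split real groups}, J. Amer. Math. Soc. 20 (2007).
\bibitem[AFMO]{AFMO} J.~Adler, J.~Fintzen, M.~Mishra and K.~Ohara, \emph{Reduction to depth zero for tame $p$-adic groups via Hecke algebra isomorphisms}, preprint (2024).
\bibitem[AR]{AR} J.~Adler and A.~Roche, \emph{An intertwining result for $p$-adic groups}, Canad. J. Math. 52 (2000).
\bibitem[AKOV]{AKOV} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Similarity classes of integral $p$-adic matrices and representation zeta functions of groups of type $A_2$}, Proc. London Math. Soc. 112 (2016); arXiv:1410.4533.
\bibitem[BJ]{BJ} D.~Ban and C.~Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. 48 (2013).
\bibitem[BD]{BD} J.-L.~Brylinski and P.~Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001).
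\bibitem[Co]{Co} M.~Cowling, \emph{Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples}, in Lecture Notes in Math. 739, Springer, 1979.
\bibitem[CHH]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. reine angew. Math. 387 (1988).
\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[Fi]{Fi} J.~Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. 193 (2021); arXiv:1810.04198.
\bibitem[FKS]{FKS} J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023).
\bibitem[Ga]{Ga} F.~Gao, \emph{The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions}, Amer. J. Math. 140 (2018); see also arXiv:1410.7624.
\bibitem[GGK]{GGK} F.~Gao, N.~Gurevich and E.~Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, J. Eur. Math. Soc.
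\bibitem[GM]{GM} M.~Geck and G.~Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.
\bibitem[Ge]{Ge} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).
\bibitem[GS]{GS} J.~Gonz\'alez-S\'anchez, \emph{Kirillov's orbit method for $p$-groups and pro-$p$ groups}, Comm. Algebra 37 (2009).
\bibitem[Ho]{Ho} R.~Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in Harmonic analysis and group representations, Liguori, 1982.
\bibitem[HL]{HL} R.~Howlett and G.~Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. 58 (1980).
\bibitem[Ka]{Ka} E.~Karasiewicz, \emph{High degree covers and genericity}, arXiv:2611.13988.
\bibitem[KP]{KP} D.~Kazhdan and S.~J.~Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).
\bibitem[Ki]{Ki} J.-L.~Kim, \emph{Supercuspidal representations: an exhaustion theorem}, J. Amer. Math. Soc. 20 (2007).
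\bibitem[KM]{KM} J.-L.~Kim and F.~Murnaghan, \emph{Character expansions and unrefined minimal $K$-types}, Amer. J. Math. 125 (2003).
\bibitem[KY]{KY} J.-L.~Kim and J.-K.~Yu, \emph{Construction of tame types}, in Progr. Math. 323, Birkh\"auser, 2017.
\bibitem[Li95]{Li95} J.-S.~Li, \emph{The minimal decay of matrix coefficients for classical groups}, in Harmonic analysis in China, Kluwer, 1995.
\bibitem[LZ]{LZ} J.-S.~Li and C.-B.~Zhu, \emph{On the decay of matrix coefficients for exceptional groups}, Math. Ann. 305 (1996).
\bibitem[Li12]{Li12} W.-W.~Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem[LS]{LS} H.~Y.~Loke and G.~Savin, \emph{Rank and matrix coefficients for simply laced groups}, J. reine angew. Math. 599 (2006).
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton, 1984.
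\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Oh]{Oh} H.~Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).
\bibitem[Sa]{Sa} G.~Savin, \emph{On unramified representations of covering groups}, J. reine angew. Math. 566 (2004).
\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, in Proc. Sympos. Pure Math. 33, Part 1, 1979.
\bibitem[We]{We} M.~Weissman, \emph{Managing metaplectiphobia: covering $p$-adic groups}, in Contemp. Math. 543, 2011; arXiv:1008.0418.
\bibitem[Yu]{Yu} J.-K.~Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001).
\end{thebibliography}

\end{document}
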